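\documentclass{amsart}

\usepackage{amssymb,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{A Torelli theorem for planar polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By Walker's Conjecture, now a theorem, the cohomology ring of a planar polygon space determines the chamber of its length vector. We show that the lengths themselves can be recovered from the complexification of the polygon space, which is the Calabi--Yau variety of the banana Feynman graph. For $n\geq 6$ bars we prove the generic Torelli theorem, and we classify all smooth members of the family up to birational and derived equivalence. For $n\geq 7$ the Hochschild cohomology ring already determines the lengths. This fails for $n=6$, the case of the Hulek--Verrill threefolds, where we use trigonal curves of genus 2 instead.
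\end{abstract}

\maketitle

\section{Introduction}

For $\ell=(\ell_1,\ldots,\ell_n)\in\R^n_{>0}$, the closed plane polygons with side lengths $\ell_i$ form the \emph{planar polygon space}
\[
\mathcal{M}_\ell=\Big\{z\in (S^1)^n\ \Big|\ \sum_{i=1}^n \ell_iz_i=0\Big\}\Big/SO(2).
\]
The hyperplanes $\eps\cdot\ell=0$ with $\eps\in\{\pm1\}^n$ are called \emph{walls}, and $\ell$ is \emph{generic} if it lies on no wall. The walls cut $\R^n_{>0}$ into finitely many \emph{chambers}.

Walker \cite{walker} asked to what extent the lengths of the bars can be read off from $\mathcal{M}_\ell$. He conjectured that the cohomology ring determines the chamber up to permutation. Farber, Hausmann and Sch\"utz \cite{fahasc} proved this for most chambers, and Sch\"utz \cite{schutz} for all of them. No topological invariant can do better, since the diffeomorphism type is constant on a chamber.

In this paper we recover the lengths themselves, by using the fact that $\mathcal{M}_\ell$ is a real algebraic variety. Its complexification is
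\begin{equation}\label{equations}
\Big\{z\in (\C^\ast)^n/\C^\ast\ \Big|\ \sum_{i=1}^n \ell_iz_i=0=\sum_{i=1}^n \ell_iz_i^{-1}\Big\}.
\end{equation}
This has a natural projective compactification $X_\ell$, the \emph{complex polygon space}, whose real locus is $\mathcal{M}_\ell$. For generic $\ell$ it is a Calabi--Yau manifold of dimension
\[
d=n-3.
\]
From now on a \emph{length vector} is any $\ell\in(\C^\ast)^n$, and genericity is defined as before. We call $\ell$ and $\ell'$ \emph{similar} if $\ell'_i=\pm\lambda\ell_{\sigma(i)}$ for some $\lambda\in\C^\ast$, some permutation $\sigma$ and independent signs. Similar vectors have isomorphic complex polygon spaces. Positive vectors are similar exactly when they agree up to order and scale.

The varieties $X_\ell$ have appeared in several contexts. As spaces of polygons they were considered by Borcea \cite{borcea} and, following Panov and Zvonkine, by Kontsevich and Soibelman \cite{konsoi}. For $n=5$ they are the Hessian K3 surfaces \cite{dolkeu}, and for $n=6$ they are models of the threefolds of Hulek and Verrill \cite{hulver}. Putting $y_i=\ell_iz_i$ and eliminating $z_n$ turns (\ref{equations}) into
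\[
(y_1+\cdots+y_{n-1})\Big(\frac{\ell_1^2}{y_1}+\cdots+\frac{\ell_{n-1}^2}{y_{n-1}}\Big)=\ell_n^2,
\]
which is the hypersurface of the banana graph with $n-2$ loops and arbitrary masses, see \cite{banana}.

Our first result says that the Hodge structure almost always determines the lengths. Neither a polarization nor an integral structure is needed.

\begin{theorem}\label{torelli}
Let $n\geq 6$. There is a countable union $\mathcal{E}\subset\C^n$ of locally closed complex submanifolds of positive codimension with the following property. Let $\ell,\ell'$ be generic with $\ell\notin\mathcal{E}$. If some morphism of Hodge structures $H^d(X_\ell;\Q)\to H^d(X_{\ell'};\Q)$ is nonzero on $H^{d,0}$, then $\ell$ and $\ell'$ are similar.
\end{theorem}

Note that $\mathcal{E}$ meets $\R^n_{>0}$ in a set of measure zero. The generic Torelli theorem in its usual form is a consequence.

\begin{corollary}\label{polarized}
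Let $n\geq 6$, and fix a polarization of the family. For $\ell$ outside a proper algebraic subset, every generic $\ell'$ with the same polarized integral Hodge structure on the primitive middle cohomology is similar to $\ell$.
\end{corollary}

The isomorphism problem has a solution without any exceptional set.

\begin{theorem}\label{classification}
Let $n\geq 6$ and let $\ell,\ell'$ be generic. The following are equivalent.
\begin{enumerate}
\item $\ell$ and $\ell'$ are similar.
\item $X_\ell$ and $X_{\ell'}$ are birational.
\item $X_\ell$ and $X_{\ell'}$ have equivalent bounded derived categories of coherent sheaves.
\end{enumerate}
For $n\geq7$, conditions {\rm (1)} and {\rm (2)} are equivalent for all length vectors, generic or not.
\end{theorem}

In particular, for $n\geq 7$ the field of rational functions on any planar polygon space of positive dimension determines the lengths of the bars, up to order and scale. There is also an exact counterpart of Walker's Conjecture, in which a finite dimensional graded algebra determines the lengths.

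\begin{theorem}\label{ring}
Let $n\geq 7$ and let $\ell,\ell'$ be generic. If the Hochschild cohomology rings $HH^\ast(X_\ell)$ and $HH^\ast(X_{\ell'})$ are isomorphic as graded $\C$-algebras, then $\ell$ and $\ell'$ are similar. For $n=6$ this is false, even for positive length vectors.
\end{theorem}

The idea of proving a generic Torelli theorem by reconstructing a variety from the derivative of the period map is due to Carlson and Griffiths \cite{cargri} and Donagi \cite{donagi}. Calabi--Yau hypersurfaces are among the exceptions to Donagi's theorem, and the quintic threefold was settled by Voisin \cite{voisin}. We know of no earlier Torelli theorem for the varieties $X_\ell$ with $n\geq 6$.

The paper is arranged as follows. Section \ref{secspaces} constructs $X_\ell$ and shows that its small deformations are again complex polygon spaces. In Section \ref{secyukawa} we compute the Yukawa coupling of $X_\ell$. Up to a factor it is the form
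\[
v\longmapsto\sum_{\eps}\eps_1\cdots\eps_n\,\frac{(\eps\cdot v)^{d}}{\eps\cdot\ell}.
\]
If $1/(\eps\cdot\ell)$ is replaced by the sign of $\eps\cdot\ell$, this becomes the volume polynomial of the space of polygons in $\R^3$ \cite{mandini}, which depends only on the chamber. In Section \ref{secseven} we recover $\ell$ from the Yukawa coupling for $n\geq 7$.

For $n=6$ this is impossible. Section \ref{secsix} shows that the coupling is then a sum of six cubes of logarithmic differentials. Integrating them gives the branch values of a trigonal curve of genus 2, whose Weierstrass points give $\ell$. The theorems above are proved in Section \ref{secproofs}. To remove the exceptional set in Theorem \ref{classification}, we deform a given equivalence to nearby fibres.

\section{Complex polygon spaces}\label{secspaces}

We assume $n\geq 6$ throughout. Let $\Pi$ be the permutohedral variety, the smooth projective toric variety with torus $\T=(\C^\ast)^n/\C^\ast$ whose fan consists of the Weyl chambers of type $A_{n-1}$. Its orbits correspond to the ordered partitions $(B_1,\ldots,B_r)$ of $\{1,\ldots,n\}$. Such an orbit is $\prod_j(\C^\ast)^{B_j}/\C^\ast$, and it is approached when the coordinates in $B_j$ are much larger than those in $B_{j+1}$. For a proper nonempty subset $I$, let $D_I$ be the boundary divisor belonging to $(I^c,I)$.

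The maps $z\mapsto[z_i]$ and $z\mapsto[z_i^{-1}]$ extend to birational morphisms $\Pi\to\PP^{n-1}$. Let $\alpha$ and $\beta$ be the pullbacks of the hyperplane class. The section $z_i$ of $\alpha$ has divisor $\sum_{I\ni i}D_I$, and the section $z_i^{-1}$ of $\beta$ has divisor $\sum_{I\not\ni i}D_I$. Hence $\alpha+\beta=-K_\Pi$.

\begin{definition}
The \emph{complex polygon space} $X_\ell\subset\Pi$ is the common zero scheme of the sections $f=\sum\ell_iz_i$ of $\alpha$ and $g=\sum\ell_iz_i^{-1}$ of $\beta$.
\end{definition}

For positive $\ell$ the involution $z_i\mapsto 1/\bar z_i$ preserves $X_\ell$. It reverses ordered partitions, so it has no fixed points on the boundary, and its fixed set in $X_\ell$ is $\mathcal{M}_\ell$.

\begin{lemma}\label{basic}
$X=X_\ell$ is a normal variety of dimension $d$ with trivial canonical sheaf, and $H^i(X,\OO_X)=0$ for $0<i<d$. Its singular points are the points $\eps\in\{\pm1\}^n$ with $\eps\cdot\ell=0$, and they are ordinary double points. Each $X\cap D_I$ is empty or a smooth rational variety of dimension $d-1$.
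\end{lemma}

\begin{proof}
On the orbit of $(B_1,\ldots,B_r)$ the equations are $\sum_{i\in B_1}\ell_iz_i=0$ and $\sum_{i\in B_r}\ell_iz_i^{-1}=0$. For $r\geq 2$ they concern different factors, and each is empty or a hyperplane in suitable coordinates. So $X$ is smooth along the boundary and transverse to all orbits there. Moreover, a nonempty $X\cap D_I$ is birational to a product of two hyperplanes.

On $X\cap\T$ the differentials $df$ and $dg$ are dependent if and only if all $z_i^2$ are equal. Near such a point $\eps$, put $x_i=\eps_i\ell_i$ and $z_i=\eps_ie^{\theta_i}$ with $\theta_n=0$. The equations become
\begin{equation}\label{node}
\sum x_i\sinh\theta_i=0,\qquad \eps\cdot\ell+\sum x_i(\cosh\theta_i-1)=0.
\end{equation}
If $\eps\cdot\ell=0$, the vector $\mathbf{1}=(1,\ldots,1)$ is isotropic for the nondegenerate form $\sum x_i\theta_i^2$ on $\C^n$. The Hessian of the second equation on the first hypersurface is the induced form on $\mathbf{1}^\perp/\C\mathbf{1}$, which is nondegenerate.

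The canonical sheaf is trivial by adjunction. The sheaves $\OO(-\alpha)$ and $\OO(-\beta)$ have no cohomology, because $\OO_{\PP^{n-1}}(-1)$ has none. So the Koszul resolution
\begin{equation}\label{koszul}
0\to\OO(K_\Pi)\to\OO(-\alpha)\oplus\OO(-\beta)\to\OO_\Pi\to\OO_X\to0
\end{equation}
shows that $X$ is connected and gives the stated vanishing.
\end{proof}

\begin{proposition}\label{complete}
Let $\mathcal{X}\to S$ be a flat projective family over a smooth variety with $\mathcal{X}_0\cong X_\ell$. Then $\mathcal{X}_s\cong X_{m(s)}$ for $s$ near $0$, where $m$ is holomorphic and $m(0)=\ell$. If $\ell$ is generic, the Kodaira--Spencer map $\kappa:\C^n/\C\ell\to H^1(X_\ell,T_{X_\ell})$ is surjective.
\end{proposition}

\begin{proof}
Write $X=X_\ell$. If $D=X\cap D_I$ is nonempty, its normal bundle is $K_D$, and $H^1(D,K_D)=H^{d-2}(D,\OO_D)^\ast=0$ since $D$ is rational and $d\geq3$. Hence $H^1(X,\OO_X(D_I))=0$ for all $I$. The toric Euler sequence presents $T_\Pi$ as the quotient of $\bigoplus\OO(D_I)$ by a trivial bundle. As $H^2(X,\OO_X)=0$, we get
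\[
H^1(X,T_\Pi|_X)=0.
\]
This group contains the obstructions to extending the embedding $X\to\Pi$ over a deformation of $X$. So the relative Hom scheme is smooth over $S$ at this embedding, and near $0$ our family is a family of subschemes of $\Pi$.

By Kawamata--Viehweg vanishing, $\OO(\alpha-\beta)=\OO(K_\Pi+2\alpha)$ has no higher cohomology. Twisting (\ref{koszul}) by $\alpha$ therefore shows that $H^0(\Pi,\alpha)\to H^0(X,\alpha)$ is onto, and the same holds for $\beta$. Thus the map from pairs of sections $(\sum p_iz_i,\sum q_iz_i^{-1})$ to the Hilbert scheme has surjective differential at $(f,g)$. Consequently the Hilbert scheme is smooth at $X$, and this map is a submersion there. Rescaling the $z_i$ turns such a pair into the equations of $X_m$ with $m_i^2=p_iq_i$. This proves the first claim. The second follows from the same two facts and the normal bundle sequence.
\end{proof}

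\section{The Yukawa coupling of a polygon space}\label{secyukawa}

Let $\omega=\bigwedge_{i<n}d\log(z_i/z_n)$. For generic $\ell$, the double residue
\[
\Omega_\ell={\rm Res}\,\frac{\omega}{fg}
\]
generates $H^{d,0}(X_\ell)$. Using the Gauss--Manin connection, we regard $\Omega$ locally as a holomorphic function of $\ell$ with values in a fixed vector space, which carries the cup product pairing $Q$. Linear functionals of $\Omega$ are called \emph{periods}. They are homogeneous of degree $-2$ in $\ell$.

\begin{definition}
The \emph{Yukawa coupling} of $X_\ell$ is the form $Y_\ell(v)=Q(\Omega,\partial_v^d\Omega)$ of degree $d$ in $v\in\C^n$.
\end{definition}

By Griffiths transversality, $\partial_v$ may be replaced by any vector field with value $v$ at $\ell$, and
\begin{equation}\label{cup}
Y_\ell(v)=\pm\int_{X_\ell}\Omega\wedge(\kappa(v)^d\lrcorner\,\Omega).
\end{equation}
In particular, $Y_\ell$ is a form on $V_\ell=\C^n/\C\ell$. We compute it from its poles. The differential equations in the next lemma are a special case of those in \cite{gkz}.

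\begin{lemma}\label{pde}
Let $\Delta_i=\partial_i^2+\ell_i^{-1}\partial_i$, where $\partial_i=\partial/\partial\ell_i$. Every period $\varpi$ satisfies $\Delta_i\varpi=\Delta_j\varpi$ for all $i,j$.
\end{lemma}

\begin{proof}
Allow independent coefficients, so that $f=\sum p_iz_i$ and $g=\sum q_iz_i^{-1}$. Locally a period is the integral of $\omega/(fg)$ over a fixed cycle in the complement of the zeros of $f$ and $g$. By the torus action it depends only on the products $p_iq_i=\ell_i^2$, and on such functions $4\,\partial_{p_i}\partial_{q_i}=\Delta_i$. Finally, $\partial_{p_i}\partial_{q_i}(fg)^{-1}=(fg)^{-2}$ for every $i$.
\end{proof}

Consider a point lying on exactly one of the walls and coordinate hyperplanes, and let $s=\eps\cdot\ell$ or $s=\ell_i$ be the equation of this hyperplane. By the regularity and monodromy theorems \cite{deligne}, a period has a convergent expansion near this point in terms $s^\mu(\log s)^kh$. Here $\mu$ is rational and bounded below, $k$ is bounded, and $h$ is a function on the hyperplane. The \emph{leading term} is the nonzero term with least $\mu$ and, among those, greatest $k$.

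\begin{lemma}\label{leading}
The leading term of a nonzero period has $\mu\geq0$. If the hyperplane is a wall and $\mu\neq0$, then $h^2\ell_1\cdots\ell_n$ is constant.
\end{lemma}

\begin{proof}
Let $\varpi$ be the period. If $s=\ell_1$, the coefficient of $s^{\mu-2}(\log s)^k$ in $(\Delta_1-\Delta_2)\varpi$ is $\mu^2h$. So $\mu=0$.

The substitution $(\ell_i,z_i)\mapsto(-\ell_i,-z_i)$ preserves $f$, $g$ and $\omega$. For a wall we may therefore assume $s=\sum\ell_i$. Since $\partial_i-\partial_j$ annihilates $s$, the coefficient of $s^{\mu-1}(\log s)^k$ in $(\Delta_i-\Delta_j)\varpi$ is
\[
\mu\big(2(\partial_i-\partial_j)h+(\ell_i^{-1}-\ell_j^{-1})h\big).
\]
If $\mu\neq0$, its vanishing for all $i,j$ says that $h^2\ell_1\cdots\ell_n$ is constant on the wall. As $h$ is homogeneous of degree $-2-\mu$, we then get $\mu=n/2-2>0$.
\end{proof}

\begin{theorem}\label{yukawa}
There is a constant $C_n\neq0$ such that, for all generic $\ell$,
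\[
Y_\ell(v)=\frac{C_n}{\ell_1\cdots\ell_n}\sum_{\eps\in\{\pm1\}^n}\eps_1\cdots\eps_n\,\frac{(\eps\cdot v)^d}{\eps\cdot\ell}.
\]
\end{theorem}

\begin{proof}
We first work near a point of the wall $s=\sum\ell_i=0$ which lies on none of the other hyperplanes. By (\ref{node}) and the Morse lemma with parameters, the family has the local form $t_0^2+\cdots+t_d^2=s$ near the node. Let $\delta$ be the class of the vanishing sphere, and put $\varpi=Q(\Omega,\delta)$. Rescaling the $t_j$ by $\sqrt s$ gives
\[
\varpi=s^\mu h,\qquad \mu=(d-1)/2,
\]
with $h$ holomorphic and nowhere zero, compare \cite[Ch.~10]{agv}.

Let $d$ be even. Then $Q(\delta,\delta)=\pm2$, and the local monodromy is the reflection in $\delta$. Write $\Omega=\Omega_0+\varpi\delta/Q(\delta,\delta)$ with $\Omega_0\perp\delta$. Then $\Omega_0$ is single valued, so it is holomorphic across the wall by Lemma \ref{leading}. Up to a holomorphic function, $Y_\ell(v)$ is therefore $\pm\frac12\varpi\,\partial_v^d\varpi$. Since $\mu$ is not an integer, $s^\mu\partial_s^ds^\mu$ is a nonzero multiple of $1/s$.

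Let $d$ be odd. The Picard--Lefschetz formula gives $\Omega=\Omega_0\pm\frac{1}{2\pi i}(\varpi\log s)\,\delta$ with $\Omega_0$ single valued, and again $\Omega_0$ is holomorphic. We have $Q(\Omega_0,\delta)=\varpi$. Up to a holomorphic function, $Y_\ell(v)$ is therefore
\[
\pm\frac{1}{2\pi i}\,\varpi\big(\partial_v^d(\varpi\log s)-(\log s)\,\partial_v^d\varpi\big).
\]
Here $s^\mu\partial_s^d(s^\mu\log s)=\pm(\mu!)^2/s$.

In both cases the polar part of $Y_\ell(v)$ is a nonzero constant times $h^2(\sum v_i)^d/s$. By Lemma \ref{leading} it equals
\[
\frac{2C_n\,(\sum v_i)^d}{s\,\ell_1\cdots\ell_n}
\]
with $C_n\neq0$. The constant is the same along the whole wall, since the points under consideration form a connected set. The symmetry $(\ell_i,z_i)\mapsto(-\ell_i,-z_i)$ gives the polar parts along the other walls. The vectors $\eps$ and $-\eps$ contribute equally to the sum in the theorem, so the two sides have the same polar parts along all walls.

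Now fix $w\in\C^n$ and put $v_i=w_i\ell_i$. Both sides become homogeneous of degree $-4$ in $\ell$. The left side is $Q(\Omega,\xi^d\Omega)$ with $\xi=\sum w_i\ell_i\partial_i$. By Lemma \ref{leading} it grows at most like a power of $\log|\ell_i|$ near a general point of $\ell_i=0$, so it is holomorphic there. The same is true of the right side, because the sum is odd in $\ell_i$. The difference of the two sides is thus holomorphic outside a set of codimension 2. It is therefore an entire function of degree $-4$, and must vanish.
\end{proof}

\section{Linkages with at least seven bars}\label{secseven}

Let $u_i\in V_\ell$ be the class of the $i$-th basis vector. Then ${\rm Sym}\,V_\ell=\C[u_1,\ldots,u_n]/(L)$ with $L=\sum\ell_iu_i$. This algebra acts on forms on $V_\ell$ by differentiation.

\begin{lemma}\label{apolar}
Let $\ell$ be generic. No nonzero element of $V_\ell$ annihilates $Y_\ell$. For $n\geq7$, the annihilator of $Y_\ell$ in ${\rm Sym}^2V_\ell$ is spanned by the elements $u_i^2-u_j^2$.
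\end{lemma}

\begin{proof}
Let $q\in\C[u_1,\ldots,u_n]$ be homogeneous of degree $k$, where $k=1$, or $k=2$ and $n\geq 7$. We regard $q$ and $L$ as functions on the cube $\{\pm1\}^n$, and write $u_I=\prod_{i\in I}u_i$. Since $\ell$ is generic, $q/L$ is defined on the cube. It has a unique expansion $r=\sum r_Iu_I$, and only sets with $|I|\equiv k+1$ modulo 2 occur in it.

By Theorem \ref{yukawa}, $q$ annihilates $Y_\ell$ if and only if $u_1\cdots u_n\,q/L$ is orthogonal on the cube to all monomials of degree $d-k$. This means that $r_I=0$ for $|I|\geq k+3$, that is, $\deg r\leq k+1$.

Assume this, and consider the identity $Lr=q$ on the cube. Its part of degree $k+2$ says that the part of $r$ of degree $k+1$ is killed by $L$ in $\C[u_1,\ldots,u_n]/(u_1^2,\ldots,u_n^2)$. After rescaling the $u_i$, multiplication by $L$ is the raising operator of the Boolean lattice, which is injective in degrees below $n/2$ \cite[Ch.~4]{stanley}. As $k+1<n/2$, we get $\deg r\leq k-1$.

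For $k=1$ this says that $q$ is a multiple of $L$. For $k=2$ it says that $q-Lr$ is a quadratic form vanishing on the cube, hence a combination of the $u_i^2-u_j^2$. Conversely, these elements annihilate $Y_\ell$.
\end{proof}

By (\ref{cup}) and Proposition \ref{complete}, it follows that $\kappa:V_\ell\to H^1(X_\ell,T_{X_\ell})$ is an isomorphism.

The next lemma takes the place that Gubeladze's theorem has in \cite{fahasc,schutz}. Let $V$ be a vector space of dimension $n-1$ over a field of characteristic zero. A \emph{frame} of $V$ is a list of $n$ vectors of which any $n-1$ form a basis. A frame satisfies exactly one linear relation, up to scale.

\begin{lemma}\label{frame}
Let $(u_i)$ and $(u'_i)$ be frames such that the $u_i^2-u_j^2$ and the $u_i'^2-u_j'^2$ span the same subspace $K\subset{\rm Sym}^2V$. Then $u'_i=\pm\gamma u_{\sigma(i)}$ for a permutation $\sigma$ and a scalar $\gamma$.
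\end{lemma}

\begin{proof}
If some $\gamma_i$ is zero, the rank of $\sum\gamma_iu_i^2$ is the number of nonzero $\gamma_i$. Otherwise $\sum\gamma_iu_i^2$ is the restriction of a nondegenerate form in $n$ variables to a hyperplane, so its rank is at least $n-2>2$. Hence the $u_i^2$ are independent, and the elements of rank 2 in $K$ are the nonzero multiples of the $u_i^2-u_j^2$.

Thus $K$ determines the planes $\langle u_i,u_j\rangle$. It also determines the lines $\langle u_i\rangle$, as the lines in which two of these planes meet. So $u'_i=\gamma_iu_{\sigma(i)}$, and $u_i'^2-u_j'^2\in K$ gives $\gamma_i^2=\gamma_j^2$.
\end{proof}

\begin{proposition}\label{seven}
Let $n\geq7$ and let $\ell,\ell'$ be generic. If a linear isomorphism $V_\ell\cong V_{\ell'}$ takes $Y_\ell$ to a multiple of $Y_{\ell'}$, then $\ell$ and $\ell'$ are similar.
\end{proposition}

\begin{proof}
By Lemmas \ref{apolar} and \ref{frame}, the frames $(u_i)$ and $(u_i')$ agree up to order, signs and a common factor. Their linear relations are $\ell$ and $\ell'$.
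\end{proof}

\section{Linkages with six bars}\label{secsix}

In this section $n=6$, and \emph{general} means outside a proper algebraic subset. We write $a_i=\ell_i^2$ and $w_i=d\log\ell_i$, and $e_j$ denotes the $j$-th elementary symmetric function.

\begin{definition}
A \emph{root} of $\ell$ is a pair $(c,\pm x)$ with $c\in\C$ and $x\in\C^6$, such that $x_i^2=a_i+c$ for all $i$ and $e_1(x)=0$.
\end{definition}

The numbers $c$ which occur are the zeros of the polynomial
\[
N(t)=\prod\big(\pm\sqrt{a_1+t}\pm\cdots\pm\sqrt{a_5+t}+\sqrt{a_6+t}\big).
\]
As $t\to\infty$, the ten factors with three minus signs behave like $(\eps\cdot a)/(2\sqrt t)$, and the other 22 grow like $\sqrt t$. So $N$ has degree 6, unless three of the $a_i$ have the same sum as the other three.

\begin{lemma}\label{roots}
A general $\ell$ has six roots $(c_k,\pm x^k)$. The $c_k$ are distinct and nonzero, and $e_5(x^k)e_6(x^k)\neq0$. Put
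\[
b_k=c_k/e_5(x^k)^2.
\]
Near each of the points $\ell^0=(1,1,1,1,1,3)$ and $\ell^1=(1,1,1,2,2,3)$, and for a suitable numbering, $b_1/b_6,\ldots,b_5/b_6$ are local coordinates on $\PP^5$ centred at that point. They are real on real vectors.
\end{lemma}

\begin{proof}
At both points $N$ has degree 6, and the roots are as follows. The last column counts the roots obtained by permuting bars of equal length.
\[
\begin{array}{c|c|l|c}
&c&x&\\ \hline
\ell^0&0&(1,-1,-1,-1,-1,3)&5\\
&-2/3&(1,1,1,1,1,-5)/\sqrt3&1\\ \hline
\ell^1&0&(1,1,-1,-2,-2,3)&3\\
&0&(-1,-1,-1,2,-2,3)&2\\
&-20/21&(1,1,1,-8,-8,13)/\sqrt{21}&1
\end{array}
\]
In each row $e_5(x)/e_6(x)=\sum1/x_i$ is nonzero. This number is twice the derivative of $e_1(x)$ with respect to $c$. So every root continues holomorphically to nearby $\ell$, and it stays real for real $\ell$. For a root with $c=0$, the differential $dc$ is a nonzero multiple of $x\cdot w$. At both points the five vectors $x$ with $c=0$ are linearly independent, and the lemma follows.
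\end{proof}

For general $\ell$ choose square roots $\rho_k$ of the $c_k$, and define
\[
s_k=\prod_{i=1}^6\frac{x^k_i+\rho_k}{\ell_i},\qquad \eta_k=d\log s_k,\qquad \lambda_k=\frac{\rho_k}{e_5(x^k)}.
\]
The $s_k$ are algebraic functions on $\PP^5$, and $\lambda_k^2=b_k$. Changing the sign of $x^k$ or of $\rho_k$ replaces $s_k$ by $s_k^{-1}$.

\begin{proposition}\label{cubes}
For general $\ell$ the $\eta_k$ form a frame of $V_\ell^\ast$, and
\[
Y_\ell=4C_6\sum_{k=1}^6\lambda_k\eta_k^3,\qquad \sum_{k=1}^6\lambda_k\eta_k=0.
\]
The line spanned by $Y_\ell$ determines the $\eta_k$ up to order, signs and a common factor.
\end{proposition}

\begin{proof}
For $j=1,3$ put
\[
R_j(t)=\sum_{\pm x}\frac{(x\cdot w)^j}{e_1(x)e_6(x)},
\]
where the sum is over the 32 pairs $\pm x$ with $x_i^2=a_i+t$. This is a rational function of $t$, and $Y_\ell=2C_6R_3(0)$ by Theorem \ref{yukawa}. Near $t=-a_i$ it is $O(|t+a_i|^{-1/2})$, so it has no pole there. At $t=c_k$ it has a simple pole with residue $2(x^k\cdot w)^j/e_5(x^k)$. At infinity $R_3=O(t^{-1})$ and $R_1=O(t^{-2})$. Therefore
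\begin{equation}\label{fractions}
R_3(0)=-2\sum_k\frac{(x^k\cdot w)^3}{c_ke_5(x^k)},\qquad \sum_k\frac{x^k\cdot w}{e_5(x^k)}=0.
\end{equation}
Differentiating $x_i^2=\ell_i^2+\rho^2$ gives
\[
dx_i-x_iw_i=\rho\,\frac{d\rho-\rho w_i}{x_i}=\rho\,d\log\frac{x_i+\rho}{\ell_i}.
\]
Summing over $i$, we get $x^k\cdot w=-\rho_k\eta_k$. With this, (\ref{fractions}) becomes the two stated formulas.

The $\eta_k$ span $V_\ell^\ast$ by Lemma \ref{apolar}, so they form a frame. The first derivatives of $Y_\ell$ are exactly the forms $\sum\gamma_k\eta_k^2$ with $\sum\gamma_k=0$. The last claim now follows from Lemma \ref{frame}.
\end{proof}

Hence the linear equivalence class of $Y_\ell$ carries the same information as the point $[b]=[b_1:\cdots:b_6]$, taken up to order.

\begin{corollary}\label{counter}
There are generic $\ell,\ell'\in\R^6_{>0}$ which are not similar, but have linearly equivalent Yukawa couplings.
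\end{corollary}

\begin{proof}
By Lemma \ref{roots} we can choose general real vectors $\ell$ near $\ell^0$ and $\ell'$ near $\ell^1$ with the same $[b]$.
\end{proof}

So we have to use the functions $s_k$, and not only their differentials at one point. To understand them, let $\ell$ be any length vector and put $F(t)=\prod(t+a_i)$. Let $P$ be the unique monic cubic with $\deg(F-P^2)\leq2$, and consider
\[
G_\tau=F-(P-\tau)^2=2\tau P+(F-P^2)-\tau^2
\]
as a binary cubic in $t$. Its discriminant is a polynomial in $\tau$ with leading term $-108\tau^6$. Denote its zeros by $\tau_1,\ldots,\tau_6$, and put
\[
W_k=\frac{\tau_k-P(0)}{\ell_1\cdots\ell_6},\qquad\mbox{so that}\qquad G_{\tau_k}(0)=F(0)(1-W_k^2).
\]
The $\tau_k$ do not change when a constant is added to all $a_i$. For a binary cubic $G=(p_1t+p_0)(q_1t+q_0)^2$ which is not a cube, define
\[
\mathsf{b}(G)=-p_0/(p_1q_0-p_0q_1)^2.
\]
This is independent of the factorization and continuous in $G$. It is nonzero if $G(0)\neq0$. It tends to infinity if $G$ tends to a cube which does not vanish at $0$.

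\begin{lemma}\label{dictionary}
For general $\ell$ the $\tau_k$ are distinct, and they can be numbered so that $2W_k=s_k+s_k^{-1}$ and $b_k=\mathsf{b}(G_{\tau_k})$.
\end{lemma}

\begin{proof}
For a root $(c,\pm x)$ write $\prod(x_i+\rho)=A(\rho^2)+\rho B(\rho^2)$, with $\rho$ a variable. Then $A$ is a monic cubic and $B(r)=e_3(x)r+e_5(x)$. Multiply this by the same identity for $-\rho$, and put $\rho^2=c-t$. We get
\[
F(t)=A(c-t)^2+(t-c)B(c-t)^2.
\]
The last term has degree at most 3, so $-A(c-t)=P(t)-\tau$ for a constant $\tau$. Thus $G_\tau=(t-c)B(c-t)^2$. This shows that $\tau$ is one of the $\tau_k$, that distinct $c$ give distinct $\tau$, and that $\mathsf{b}(G_\tau)=c/e_5(x)^2$. Finally $s+s^{-1}=2A(c)/(\ell_1\cdots\ell_6)$ and $A(c)=\tau-P(0)$.
\end{proof}

Suppose that the $a_i$ are distinct. Let $C$ be the curve $y^2=F(t)$ of genus 2, with hyperelliptic involution $\iota$. The function
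\[
T=P(t)+y
\]
has a triple pole at one of the two points over $t=\infty$, and no other pole. No fibre of $T$ contains two distinct conjugate points, and $(T-\tau)(T\circ\iota-\tau)=-G_\tau$. Hence the $\tau_k$ are the finite branch values of $T$. Moreover, $T$ is totally ramified over $\tau$ exactly when $G_\tau$ is a cube. In that case $\tau$ occurs at least twice among the $\tau_k$, since the discriminant is singular at cubes.

Conversely, suppose that a function on a curve of genus 2 has a triple pole and no other pole. The pole is not a Weierstrass point, so we can place it over $t=\infty$ in such a model. By Riemann--Roch the function is then an affine function of $T$.

\begin{lemma}\label{compact}
Suppose that along a sequence of general length vectors the $W_k$ converge to six distinct numbers in $\C-\{\pm1\}$. Then along a subsequence $[b]$ converges to a point with nonzero coordinates.
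\end{lemma}

\begin{proof}
The cover $\Theta=(T-P(0))/(\ell_1\cdots\ell_6)$ has the branch values $W_k$ and a triple pole. At the point $p=(0,\ell_1\cdots\ell_6)$ of $C$ we have $\Theta(p)=1$ and $\Theta(\iota p)=-1$.

By the Riemann existence theorem, the covers of this type with branch values near the limits form finitely many holomorphic families of smooth curves. Pass to a subsequence lying in one family, along which $p$ converges. In this family choose a hyperelliptic coordinate holomorphically, so that it is infinite at the pole of $\Theta$. The identities $\Theta(p)=1$ and $\Theta(\iota p)=-1$ persist in the limit. So the limit of $p$ does not lie over infinity and is not a Weierstrass point.

The $a_i$ are proportional to the differences between the coordinate of $p$ and the coordinates of the Weierstrass points. After rescaling and passing to a further subsequence, $\ell$ therefore converges to a length vector with distinct $a_i$. For this vector the $W_k$ are distinct and different from $\pm1$. So no $G_{\tau_k}$ is a cube or vanishes at $0$, and the claim follows from Lemma \ref{dictionary}.
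\end{proof}

For any $n$, let $\mathcal{U}\subset\PP^{n-1}$ be the set of generic length vectors up to scale. Up to a factor, $Y$ is a symmetric differential on $\mathcal{U}$.

\begin{theorem}\label{rigid}
Let $n\geq6$, and let $\psi$ be a biholomorphic map between connected open subsets of $\mathcal{U}$ such that $\psi^\ast Y$ is proportional to $Y$ at every point. Then $\psi(\ell)$ is similar to $\ell$ for all $\ell$.
\end{theorem}

\begin{proof}
For $n\geq7$ this follows from Proposition \ref{seven}. Let $n=6$. By the identity theorem we may shrink the domain. By Proposition \ref{cubes}, $\psi$ then preserves $[b]$ up to a fixed permutation. The ratios of the $b_k$ contain five independent algebraic functions by Lemma \ref{roots}, so $\psi$ is algebraic.

Let $\F$ be an algebraic closure of $\C(\PP^5)$, and let $\mathcal{G}$ be the group of $\C$-automorphisms of $\F$ which preserve the line spanned by $Y$ in ${\rm Sym}^3\Omega_{\F/\C}$. It contains the group $\mathcal{G}_0$ of those automorphisms $\theta$ for which $\theta(\ell)$ is similar to $\ell$. Since $\psi^\ast$ extends to an element of $\mathcal{G}$, it suffices to prove $\mathcal{G}=\mathcal{G}_0$. Let $\theta\in\mathcal{G}$.

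\emph{Step 1. We may assume that $\theta(s_k)=\zeta_ks_k$ with $\zeta_k\in\C^\ast$, and that $\theta$ fixes $[b]$.}

Lemma \ref{frame} over $\F$ gives $\theta(\eta_k)=\pm\gamma\eta_{\sigma(k)}$ for some $\gamma\in\F$. All these forms are closed, so $d\gamma\wedge\eta_k=0$ for every $k$, and $\gamma$ is constant. Comparing residues shows that $\gamma\in\Q$. Now $\theta$ permutes the coordinates of $[b]$, and the $s_k$ are algebraic over the field generated by the ratios $b_k/b_l$. So a power of $\theta$ fixes all $s_k$. Thus $\gamma$ is a root of unity, and $\gamma=\pm1$.

Next, $\mathcal{G}_0$ induces every signed permutation of the $\eta_k$. Indeed, the variety of pairs $(c,x)$ with $e_1(x)=0$ is irreducible, so monodromy in the variables $a_i$ is transitive on the six roots. Near $\ell^0$, permuting the first five bars permutes five of the roots arbitrarily. Also near $\ell^0$, a small loop around the wall $c_1=0$ changes the sign of $\eta_1$ alone.

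After composing with an element of $\mathcal{G}_0$, we therefore have $\theta(\eta_k)=\eta_k$ for all $k$. Then $\theta(s_k)/s_k$ is constant. Moreover $\theta$ fixes the relation among the $\eta_k$ up to scale, so it fixes $[b]$.

\emph{Step 2. Either all $\zeta_k$ are $1$, or all are $-1$.}

Let $\mathcal{B}\subset(\C^\ast)^6\times(\C^\ast)^6$ be the irreducible closed variety which is the graph of the algebraic map $\ell\mapsto(s_1,\ldots,s_6)$. The $W_k$ are integral over $\C[\ell_1^{\pm1},\ldots,\ell_6^{\pm 1}]$, and by Lemma \ref{dictionary} so are the $s_k^{\pm1}$. Hence $\mathcal{B}$ is finite and surjective over the first factor, and the $\tau_k$ are regular functions on $\mathcal{B}$. By Step 1, for a general point $(\ell,s)\in\mathcal{B}$ there is a general length vector $\ell'$ with $s'_k=\zeta_ks_k$ and $[b']=[b]$.

By the Riemann existence theorem there is a connected cover of degree 3 of $\PP^1$ which is totally ramified over $\infty$ and over one other point, and has four simple branch values. It has genus 2. So it comes from a vector $\bar a$, and exactly two of the corresponding $\tau_k$ coincide.

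Choose an irreducible curve $\Lambda\subset\mathcal{B}$ which dominates the line $\{\bar a+t\mathbf{1}\}$. On $\Lambda$ the $\tau_k$ are constant, and
\begin{equation}\label{online}
W_k=\frac{\tau_k-\bar P(t)}{\sqrt{\bar F(t)}},
\end{equation}
where $\bar F$ and $\bar P$ belong to $\bar a$. Thus no $s_k$ is constant on $\Lambda$. Along a branch with $t\to\infty$, all $s_k$ tend to the same number $\pm1$. We choose the numbering, and choose between $s_2$ and $s_2^{-1}$, so that $s_1=s_2$ on $\Lambda$.

Approach a general point of $\Lambda$ through general points of $\mathcal{B}$. Then $G_{\tau_1}$ tends to a cube which does not vanish at $0$, while the limit of $G_{\tau_3}$ is not a cube. So $b_3/b_1\to0$. By Lemma \ref{compact}, applied to the vectors $\ell'$, the limits of the $W'_k$ cannot be distinct and different from $\pm1$. Hence a relation
\[
\zeta_ks_k=\pm1\qquad\mbox{or}\qquad\zeta_ks_k=(\zeta_ls_l)^e\quad(k\neq l,\ e=\pm1)
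\]
holds at our point of $\Lambda$. There are finitely many such relations, so one of them holds on all of $\Lambda$.

It cannot be of the first kind, since $s_k$ is not constant. Letting $t\to\infty$ in the second gives $\zeta_k=\zeta_l^e$, and so $s_k=s_l^e$ on $\Lambda$. Then $\tau_k=\tau_l$, which forces $\{k,l\}=\{1,2\}$. Since $s_1=s_2$ is not constant, $e=1$. Therefore $\zeta_1=\zeta_2$.

Conjugating $\theta$ by $\mathcal{G}_0$ permutes and inverts the $\zeta_k$ arbitrarily. It follows that $\zeta_k=\zeta_l=\zeta_l^{-1}$ for all $k\neq l$, which proves Step 2.

\emph{Step 3. Conclusion.}

Regard $\ell'=\theta(\ell)$ as a holomorphic function of $\ell$ near a general point. After changing the sign of $\ell'_1$ if necessary, we have $W'_k=W_k$ for all $k$.

Fix a general $a$, with its cover $(C,T)$, and move along the line $a+t\mathbf{1}$. This amounts to moving the marked point $p=(t,y)$ on $C$, and $W_k=(\tau_k-P(t))/y$ as in (\ref{online}). Let $(C',\Theta',p')$ be the pointed cover attached to $\ell'$ in the proof of Lemma \ref{compact}. The function
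\[
T'=y\Theta'+P(t)
\]
on $C'$ has the constant branch values $\tau_k$. So $(C',T')$ is locally independent of $t$, and $p\mapsto p'$ is a holomorphic germ $h:C\to C'$. From $\Theta'(p')=1$ and $\Theta'(\iota p')=-1$ we get
\[
T'\circ h=T,\qquad T'\circ\iota\circ h=T\circ\iota.
\]
The function $T\circ\iota$ is not a M\"obius transform of $T$, since its pole is not a point of total ramification of $T$. As both have prime degree 3, they generate the function field of $C$. The same holds for $C'$.

So $C$ and $C'$ are normalizations of the same plane curve, and $h$ extends to an isomorphism. It respects the poles of $T$ and $T'$, the hyperelliptic involutions and the marked points. It therefore induces an affine map of the $t$-lines which matches the Weierstrass points and the marked points. This says that $\ell'$ is similar to $\ell$.
\end{proof}

\section{Hodge structures, function fields and derived categories}\label{secproofs}

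\begin{proof}[Proof of Theorem \ref{ring}]
Let $X=X_\ell$. By a theorem of Kontsevich, proved in \cite{calvdb}, $HH^\ast(X)$ is isomorphic as a graded algebra to $\bigoplus H^p(X,\Lambda^qT_X)$, graded by $p+q$. Since $\Lambda^qT_X\cong\Omega_X^{d-q}$, Lemma \ref{basic} gives $HH^2(X)=H^1(X,T_X)\cong V_\ell$ and $HH^{2d}(X)\cong\C$. By (\ref{cup}), the $d$-th power map between these spaces is a nonzero multiple of $Y_\ell$. For $n\geq7$ the theorem now follows from Proposition \ref{seven}.

Let $n=6$. Then the algebra vanishes in degrees 1 and 5. By Serre duality, multiplication makes $HH^4$ dual to $HH^2$ and gives a symplectic form on $HH^3$. The dimension of $HH^3$ does not depend on $\ell$. So the algebra is determined by the cubic $Y_\ell$, and Corollary \ref{counter} gives the counterexample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
Cover $\mathcal{U}$ by countably many balls, and trivialize the rational cohomology over each of them. Given two balls and a rational matrix $\varphi$, consider the pairs $(m,m')$ for which $\varphi$ is a morphism of Hodge structures that is nonzero on $H^{d,0}$. They form a locally closed analytic set. Write each of these countably many sets as a countable union of complex manifolds on which the first projection has constant rank. Let $\mathcal{E}$ be the cone over the union of the first projections of those manifolds on which the rank is less than $n-1$.

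Now let $\ell\notin\mathcal{E}$ and $\ell'$ be as in the theorem, and let $\varphi$ be the morphism. Then $(\ell,\ell')$ lies on a manifold whose first projection is a submersion. So there is a holomorphic germ $\psi$ with $\psi(\ell)=\ell'$, such that $\varphi$ is a morphism of Hodge structures for all pairs $(m,\psi(m))$. For local lifts to $\C^n$ we have
\[
\varphi(\Omega_m)=\nu(m)\Omega_{\psi(m)},\qquad\nu(m)\neq0.
\]
The functional $Q(\Omega_{\psi(m)},\varphi(\cdot))$ vanishes on the step $F^1$ of the Hodge filtration. It does not vanish on $\overline{\Omega}_m$, because $\varphi$ is real. So it is a nonzero multiple of $Q(\Omega_m,\cdot)$.

Differentiate the displayed identity $d$ times along a curve, and pair it with $\Omega_{\psi(m)}$. By Griffiths transversality we find that $Y_{\psi(m)}\circ d\psi$ is a nonzero multiple of $Y_m$. By Lemma \ref{apolar}, $d\psi$ is injective. Theorem \ref{rigid} now shows that $\ell'$ is similar to $\ell$.
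\end{proof}

\begin{proof}[Proof of Corollary \ref{polarized}]
By Cattani, Deligne and Kaplan \cite[Thm.~1.1]{cdk}, the integral Hodge classes of bounded norm in a polarized variation of Hodge structure over a smooth variety form an algebraic variety, which is finite over the base. Apply this to the homomorphisms between primitive cohomology groups over $\mathcal{U}\times\mathcal{U}$. The isometries have fixed norm and form a union of connected components. So the pairs $(\ell,\ell')$ which have isomorphic polarized Hodge structures, but are not similar, form a constructible set. By Theorem \ref{torelli} its first projection has measure zero, so it is not Zariski dense.
\end{proof}

For Theorem \ref{classification} we need to know that birational equivalences deform. For threefolds this goes back to Koll\'ar and Mori \cite{kolmor}. We include the argument in arbitrary dimension.

\begin{lemma}\label{flops}
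Let $X$ and $X'$ be birational projective $\Q$-factorial terminal varieties with trivial canonical sheaf and $H^1(\OO)=H^2(\OO)=0$. Let $\mathcal{X}\to S$ be a flat projective family over a smooth curve with $\mathcal{X}_0=X$. After replacing $S$ by an \'etale neighbourhood of $0$, there is a flat projective family $\mathcal{X}'\to S$ with $\mathcal{X}'_0\cong X'$ which is birational to $\mathcal{X}$ over $S$.
\end{lemma}

\begin{proof}
A birational map between projective $\Q$-factorial terminal varieties with nef canonical class is a composition of flops \cite{kawamata}. Flops preserve our hypotheses. So we may assume that there are small birational morphisms $X\to Z\leftarrow X'$ to a normal projective variety. Then $Z$ is terminal and $K_Z\sim0$.

We shrink $S$ freely. Since $H^1(\OO_X)=0$, we may assume $K_{\mathcal{X}}\sim0$ and $X\sim 0$ on $\mathcal{X}$. The pair $(\mathcal{X},X)$ is plt by inversion of adjunction \cite[Thm.~5.50]{kmbook}. Since $H^2(\OO_X)=0$, any given line bundles on $X$ extend to $\mathcal{X}$ after an \'etale base change.

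Let $H$ be the pullback to $X$ of a very ample bundle on $Z$. By Kawamata--Viehweg vanishing, all sections of its positive powers extend to $\mathcal{X}$. They define a contraction $\mathcal{X}\to\mathcal{Z}$ over $S$ with central fibre $X\to Z$. It is an isomorphism near every point where $X\to Z$ is one, so after shrinking it is small.

Let $D$ be a Cartier divisor on $X$ whose transform on $X'$ is ample. Extend its class to a divisor $\mathcal{D}$ on $\mathcal{X}$, and make $\mathcal{D}$ effective by adding a pullback from $\mathcal{Z}$. By \cite[Thm.~1.2]{bchm}, for small rational $r>0$ the klt pair $(\mathcal{X},r\mathcal{D})$ has a log canonical model $\mathcal{X}'$ over $\mathcal{Z}$. This model is small over $\mathcal{Z}$, and the transform of $\mathcal{D}$ is relatively ample on it.

The pair $(\mathcal{X}',\mathcal{X}'_0)$ is crepant to $(\mathcal{X},X)$, hence plt. So $\mathcal{X}'_0$ is normal \cite[Prop.~5.51]{kmbook}, with trivial canonical class. As $Z$ is terminal, the crepant birational morphism $\mathcal{X}'_0\to Z$ is small. The transform of $D$ is ample over $Z$ on both $\mathcal{X}'_0$ and $X'$, so these two varieties are isomorphic.
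\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Clearly (1) implies (2) and (3). We will use that similarity is a closed relation on length vectors, since up to scale it is given by the action of a finite group.

Assume (2). Ordinary double points of dimension at least 4 are factorial and terminal. So in all cases of the theorem, Lemma \ref{flops} applies to $X_\ell$ and $X_{\ell'}$. Choose a complex line $m(s)$ with $m(0)=\ell$ which meets $\mathcal{E}$ and the walls in a set of measure zero. By Lemma \ref{flops} and Proposition \ref{complete}, there is a holomorphic germ $m'$ with $m'(0)=\ell'$ such that $X_{m(s)}$ and $X_{m'(s)}$ are birational for small $s\neq0$. Take a sequence $s\to0$ along which $m(s)$ is generic and not in $\mathcal{E}$.

Suppose first that $\ell'$ is generic, so that $m'(s)$ is generic too. The graph of the birational map induces a morphism of Hodge structures which is nonzero on $H^{d,0}$. By Theorem \ref{torelli}, $m(s)$ and $m'(s)$ are similar, and hence so are $\ell$ and $\ell'$. This proves (1) whenever one of the two vectors is generic. In general, apply this case to the pairs $m(s)$, $m'(s)$ and pass to the limit.

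Assume (3). For $n\geq7$ we apply Theorem \ref{ring}, since the Hochschild cohomology ring is a derived invariant \cite[Ch.~6]{huybrechts}. For $n=6$ we use Morimura's theorem \cite[Thm.~4.1]{morimura}: two derived equivalent Calabi--Yau manifolds of dimension at least 3 have smooth projective versal deformations over a common smooth base $S$, whose general fibres are derived equivalent.

By Proposition \ref{complete}, the fibres near the base point are $X_{m(s)}$ and $X_{m'(s)}$, with $m(0)=\ell$ and $m'(0)=\ell'$. By versality, and because $\kappa$ is an isomorphism, $m$ is a submersion to $\mathcal{U}$. So there is a sequence $s\to0$ with $m(s)\notin\mathcal{E}$ along which the fibres are derived equivalent. A derived equivalence identifies the odd rational cohomology groups and preserves the grading by $p-q$ \cite[Prop.~5.39]{huybrechts}. Here the odd cohomology is $H^3$, so this is an isomorphism of Hodge structures. Theorem \ref{torelli} shows that $m(s)$ and $m'(s)$ are similar, and (1) follows in the limit.
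\end{proof}

\begin{remark}
The bound $n\geq6$ in Theorem \ref{torelli} is sharp. For $n=4$ we have a three-parameter family of elliptic curves. For $n=5$ the periods fill an open subset of a four-dimensional quadric defined over $\Q$, compare \cite{dolkeu}, and rational isometries close to the identity produce counterexamples near every point.

Two questions remain open. We do not know whether the exceptional set in Corollary \ref{polarized} can be taken to be empty. We also do not obtain the birational classification for all non-generic hexagons, because nodal threefolds need not be $\Q$-factorial.
\end{remark}

\end{document}
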